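\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{A Proposal for Neutrino Mass Measurement\\ without Knowledge of the Response Function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a method to obtain the absolute neutrino mass from a few integrated currents of a tritium source.
By an exact sum rule, one combination of five currents is proportional to the fourth power of the mass.
This holds for any endpoint and any broadening that leaves the measuring window empty, so the usual bias $-2\sigma^2$ of the squared mass is absent.
For a mass of $0.2$ eV the currents are needed to $3\times10^{-6}$, whereas the macroscopic method of Matsuzaki and Tanaka has a signal of $9\times10^{-11}$.
With six currents we prove an upper limit on the mass that is valid for every nonnegative response function.
We also prove that no method can guarantee a discovery in this generality, and that our accuracy and event number have the best possible order.
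The price is statistics: one mole of decays gives a sensitivity of $0.12$--$0.17$ eV.
\end{abstract}

\maketitle

\section{Introduction}

The end of the beta spectrum has served as a probe of the neutrino mass since Fermi \cite{Fermi}.
Oscillation experiments give \cite{PDG}
\begin{align}
\Delta m_{21}^2\simeq7.5\times10^{-5}\ \mathrm{eV}^2,\qquad
|\Delta m_{31}^2|\simeq2.5\times10^{-3}\ \mathrm{eV}^2,
\end{align}
but they leave the absolute scale open.
The best direct limit is $m_\beta<0.45$ eV at 90\% confidence, from KATRIN \cite{KATRIN}.

Endpoint fits share one difficulty.
The spectrum is smeared by final-state excitation, by energy loss and by the apparatus.
We call the combined smearing the response.
If a part $\sigma^2$ of its variance is overlooked, the fitted mass moves by \cite{RK,Review}
\begin{align}\label{bias}
\delta m_\beta^2=-2\sigma^2 .
\end{align}
The variance is therefore taken from theory or calibration, and its error is a floor that more events do not lower.
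For example, Ref.~\cite{Doe} assumes widths known to 1\% and finds a floor of about $0.1$ eV for molecular tritium.

Matsuzaki and Tanaka \cite{MT} proposed to avoid spectroscopy.
They obtain the mean neutrino energy from the mass defect and the heat of a macroscopic source.
Their numbers correspond to a relative shift of $2.2\times10^{-9}\,(m_\beta/\mathrm{eV})^2$.
For $0.2$ eV they ask for both observables to $10^{-11}$, the decay energy $Q$ to $10^{-8}$ and the axial coupling $C_A$ to $10^{-4}$.
The final states also remain a problem.
A mean excitation $V$ lowers the mean neutrino energy by a fraction of about $V/Q$, so $V$ is needed to about $2\times10^{-6}$ eV.

We keep their aim, which is to read the mass from a few time-integrated signals.
Our signals are the electron currents above five or six thresholds.
The required accuracy becomes milder by a factor $3\times10^4$ at $0.2$ eV.
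Moreover, the response is no longer an input, so the floor (\ref{bias}) disappears.

The closest earlier work is that of Savichev \cite{Savichev}.
He wrote the integral spectrum as a cubic polynomial in terms of the final-state moments.
He noted a remainder of order $m^4/\epsilon$, where $\epsilon$ is the distance from the endpoint, and dropped it.
That remainder is our signal.
Semkow and Li \cite{SL} extract masses by integral transforms, but they need a known response.
Recent Bayesian analyses put a prior on the resolution \cite{P8}, or add phenomenological freedom to the loss and final-state distributions \cite{Bayes}.
We know of no earlier limit that is valid for an arbitrary response.
Our mathematical tools are classical: divided differences and B-splines \cite{deBoor}, Chebyshev extremal problems and moment matching \cite{KS}, and the two-point method of statistics \cite{Tsybakov}.

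Section \ref{s2} presents the method, and Section \ref{s3} gives the accuracy that it requires.
Section \ref{s4} removes the last assumption on the response.
Section \ref{s5} contains the summary and the statistical cost.
The proofs are in the appendices.

\section{The New Method}\label{s2}

Let $I(y)$ be the current, or counting rate, of electrons whose measured energy exceeds $E_{\rm ref}-y$.
The reference energy $E_{\rm ref}$ is arbitrary.
The threshold may be a retarding voltage, or a discriminator level for the heat pulses of a calorimeter.
Near the endpoint the standard description is \cite{Review}
\begin{align}\label{model}
I(y)=\int\mu(dx)\,J(y-x)+b_0+b_1y,\qquad
J=\sum_i|U_{ei}|^2J_{m_i},\qquad
J_m(\epsilon)=(\epsilon^2-m^2)^{3/2}\,\theta(\epsilon-m).
\end{align}
Here $b_0+b_1y$ is an unknown background.
The variable $x$ is the total energy deficit of an electron.
It is the sum of the offset of the endpoint from $E_{\rm ref}$, the excitation energy, the energy loss and the error of measurement.

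The response $\mu$ is the distribution of $x$, multiplied by the activity, the efficiency and the squared matrix element.
Thus it contains $|V_{ud}|$ and $C_A$.
We regard $\mu$ as an unknown nonnegative measure for which Eq.~(\ref{model}) converges.
All exact statements below refer to this equation.
Two small known factors must first be removed from real data, as described in Section \ref{other}.

We write
\begin{align}
\langle m^k\rangle=\sum_i|U_{ei}|^2m_i^k,\qquad
m_\beta^2=\langle m^2\rangle,\qquad
\bar m^4=\langle m^4\rangle,\qquad
M=\max_i m_i .
\end{align}
Our method measures $\bar m$.
The difference $\bar m^4-m_\beta^4\ge0$ is the variance of $m_i^2$, which oscillation data fix.
These data also imply $\bar m\gtrsim0.019$ eV, so we need not consider smaller values.

Choose five thresholds $y_0<\dots<y_4$.
In this section and the next we assume a gap:
\begin{align}\label{gap}
\mu\ \text{has no weight in}\ [\,y_0-M,\ y_4\,].
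\end{align}
Atomic tritium is the natural example.
The first excited level of ${}^3\mathrm{He}^+$ lies at $40.8$ eV, and an inelastic collision costs at least $10.2$ eV.
Weight beyond $y_4$ does not contribute to the five currents.
Let $w$, $\bar x$ and $\sigma^2$ be the total weight, mean and variance of the remaining part of $\mu$, and let $x_+$ be its upper edge.

Up to order $m^2$, the signal in the window is
\begin{align}
w\Bigl[(y-\bar x)^3+3\bigl(\sigma^2-\tfrac12m_\beta^2\bigr)(y-\bar x)+\text{const}\Bigr].
\end{align}
This is the origin of Eq.~(\ref{bias}).
However, it also shows that the response can only change a cubic polynomial.
We remove this polynomial with the divided difference
\begin{align}
[y_0,\dots,y_n]f=\sum_{j=0}^n\frac{f(y_j)}{\prod_{k\ne j}(y_j-y_k)} .
\end{align}
What remains is the sum rule (Appendix \ref{appA})
\begin{align}\label{sum}
D\equiv[y_0,\dots,y_4]I=\int_{x\le x_+}\!\mu(dx)\int\nu(dt)\,\phi(x+t),\qquad
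\phi(x)=\prod_{j=0}^4\frac1{y_j-x},
\end{align}
where
\begin{align}\label{nu}
\nu(dt)=\frac1\pi\sum_i|U_{ei}|^2(m_i^2-t^2)^{3/2}\,\theta(m_i-|t|)\,dt,\qquad
\int\nu(dt)=\frac38\,\bar m^4 .
\end{align}
Equation (\ref{sum}) is exact in the masses and in the width of the response.
For $w>0$, $D$ is zero if $\bar m=0$ and is positive otherwise.

The same five currents supply the normalization and the endpoint.
Define
\begin{align}\label{est}
A=[y_0,\dots,y_3]I,\qquad
B=[y_0,y_1,y_2]I,\qquad
\hat x=\frac{y_0+y_1+y_2}3-\frac B{3A},\qquad
\hat m^4=\frac{8D}{3A\,\phi(\hat x)} .
\end{align}
Whenever $A>0$, we have
\begin{align}\label{two}
\bar m^4\le\hat m^4\le\bar m^4\left[1+\Bigl(\sigma^2+\frac{M^2}6\Bigr)\frac{\phi''(x_++M)}{2\phi(\bar x)}\right]\bigl[1+O(\bar m^4)\bigr].
\end{align}
The unknown variance now only multiplies the result.
It can neither create a mass nor hide one.
For the thresholds of the next section, with $\sigma=0.1$ eV and $\bar m=0.2$ eV, the leading correction to $\hat m$ is 2\%.
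If $I(y)$ is known throughout the window, $\bar m$ is determined exactly (Appendix \ref{appA}).

\section{The Required Accuracy}\label{s3}

Suppose that each current has a relative error of at most $\delta$.
Following Ref.~\cite{MT}, we ask how large $\delta$ may be before it imitates the mass.
We put the origin at $\bar x$ and restrict the thresholds to $a\le y\le b$.
We work to leading order in $M/a$ and in the width of the response divided by $a$.

The best thresholds are
\begin{align}\label{cheb}
\frac1{y_j}=\frac12\Bigl(\frac1a+\frac1b\Bigr)+\frac12\Bigl(\frac1a-\frac1b\Bigr)\cos\frac{j\pi}4,\qquad j=0,\dots,4,
\end{align}
and they tolerate
\begin{align}\label{delta}
\delta=\frac3{1024}\,\bar m^4\Bigl(\frac1a-\frac1b\Bigr)^4 .
\end{align}
No linear combination of currents in this window that cancels the response tolerates more, however many thresholds it uses (Appendix \ref{appB}).

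We take $a=1$ eV and $b=10$ eV.
The thresholds are then $1$, $1.15$, $1.82$, $4.31$ and $10$ eV, and
\begin{align}
\delta=1.9\times10^{-3}\,(\bar m/\mathrm{eV})^4 .
\end{align}
This is larger than the signal of Ref.~\cite{MT} by a factor $3\times10^4$ at $0.2$ eV, and by a factor $3\times10^2$ at $0.02$ eV.
The gain arises because the mass is compared with $a$ instead of $Q=18.6$ keV.

\subsection{Other Uncertainties}\label{other}

First, we consider the thresholds.
A common shift cancels in Eq.~(\ref{est}), and a common scale error rescales $\hat m$ by the same factor.
Only the nonlinearity of the steps matters.
It must be below $\delta/3$ of $y_j$.

Second, the electron phase space and the Fermi function multiply the differential spectrum by $e^{-\kappa\epsilon}$, with $\kappa\simeq2.5\times10^{-5}\ \mathrm{eV}^{-1}$.
If soft photons escape, the spectrum is also convolved with $t^{\gamma-1}\theta(t)/\Gamma(\gamma)$.
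Here $\gamma=(2\alpha/\pi)(\beta^{-1}\mathrm{artanh}\,\beta-1)\simeq1.1\times10^{-4}$, and $\beta$ is the electron velocity \cite{RW}.

Both factors can be removed without knowing $\mu$.
We subtract the background, multiply the differential spectrum by $e^{\kappa y}$, and take the fractional derivative of order $\gamma$.
This restores Eq.~(\ref{model}) with the response $e^{\kappa x}\mu(dx)$, which is nonnegative and has the same support.
These small corrections require an auxiliary scan of the spectrum.
If they were ignored, they would shift the result by (Appendix \ref{appB})
\begin{align}\label{shifts}
\delta_\kappa\hat m^4\simeq-4.5\times10^{-3}\ \mathrm{eV}^4,\qquad
\delta_\gamma\hat m^4\simeq2.1\times10^{-3}\ \mathrm{eV}^4 .
\end{align}
The values of $Q$ and $m_e$ enter through $\kappa$ and $\gamma$, and are needed only to similar accuracy.
Further departures from Eq.~(\ref{model}) count toward $\delta$.
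They include the energy dependence of the efficiency and terms of order $(y/Q)^2\sim10^{-7}$.

Last, suppose that a fraction $p$ of the response lies inside the window.
To leading order this raises $\hat m^4$ by at most $27p\ \mathrm{eV}^4$.

Table \ref{table1} collects the results.

\begin{table}[h]
\caption{Relative accuracies required to detect a given mass.
The first three rows are taken from Table I of Ref.~\cite{MT}, and the fourth is the full size of its signal.
Each entry for this work is the error that would imitate the full signal by itself.
The six-current row uses $h=1.05$ eV and $h=0.5$ eV, respectively (Section \ref{s4}).}
\label{table1}
\begin{center}
\begin{tabular}{|l|l||c|c|}
\hline
Method & Quantity & $0.2$ eV & $0.02$ eV\\
\hline\hline
Ref.~\cite{MT} & mass defect, heat & $10^{-11}$ & $10^{-13}$\\
 & $Q$, $m_e$ & $10^{-8}$ & $10^{-10}$\\
 & $C_A$ & $10^{-4}$ & $10^{-6}$\\
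 & size of the signal & $9\times10^{-11}$ & $9\times10^{-13}$\\
\hline
Five currents & currents & $3\times10^{-6}$ & $3\times10^{-10}$\\
 & $\kappa$ & $0.3$ & $3\times10^{-5}$\\
 & $\gamma$ & $0.7$ & $7\times10^{-5}$\\
 & fraction $p$ in the window & $6\times10^{-5}$ & $6\times10^{-9}$\\
 & endpoint, $\sigma^2$, normalization & not needed & not needed\\
\hline
Six currents & currents & $6\times10^{-8}$ & $1\times10^{-10}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Upper Limit for an Arbitrary Response}\label{s4}

As an application of the sum rule, we now drop the gap assumption (\ref{gap}).
For massless neutrinos, weight inside the window can only increase $D$.
For massive neutrinos this is not quite true, because weight just inside $y_0$ contributes a negative amount of order $m^3$.
That is larger than the signal.
A sixth threshold compensates for it.

Choose any origin and any step $h>0$, and write $I_k=I(kh)$.
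Define
\begin{align}\begin{split}
X&=54I_2-160I_3+135I_4-30I_6+I_{12},\\
Y&=4I_1-15I_2+20I_3-10I_4+I_6,\\
Z&=(-61I_2+152I_3-106I_4+15I_6)/72 .
\end{split}\end{align}
\emph{If $M\le h/5$, then for every nonnegative response}
\begin{align}\label{main}
X+\frac{243}{16}\,\frac{\langle m^3\rangle}{h^3}\,Y\ \ge\ \frac{15}{16}\,\frac{\bar m^4}{h^4}\,Z .
\end{align}
The proof is in Appendix \ref{appC}.
The coefficient $15/16$ cannot be increased, since the two sides agree to leading order for a narrow line at the origin.

A set of masses is excluded when the data violate Eq.~(\ref{main}).
Heavier masses are tested with a larger $h$.
An unexpected tail, loss or broadening may weaken the test, even to the point where nothing is excluded.
It can never cause the true masses to violate the inequality.

To see the power of the test, suppose that the neutrinos are massless.
Let the response have no weight in $[h,12h]$, and let the part below $h$ have mean zero.
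Then $X=Y=0$ and $Z=wh^3$, so every mass set with $\bar m>0$ and $M\le h/5$ violates Eq.~(\ref{main}).
For a narrow line, the error of $X$ is at most $21600\,wh^3\delta$, and the $Y$ term adds less than 1\% to this.
Hence the tolerance is
\begin{align}
\delta\simeq\frac{(\bar m/h)^4}{23040}.
\end{align}
The test needs about $10^6(h/\bar m)^8$ events within $h$ of the endpoint (Appendix \ref{appE}).
For any response of width at most $h$, the same estimates hold up to constant factors.

Can another method do essentially better?
In Appendix \ref{appD} we prove two statements for every mass set with $\bar m>0$ and $M\le h/5$.
In them, $C$ is an absolute constant.
\begin{enumerate}
\item[(i)] There is a response of width $11h$ for which the massive spectrum equals, at every threshold, a massless spectrum with another nonnegative response.
\item[(ii)] There are a massive and a massless model, both with responses of width at most $Ch$, whose currents differ by a fraction of at most $C(\bar m/h)^4$ at every threshold.
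The Kullback--Leibler divergence between their event-by-event data is at most $Cn(\bar m/h)^8$.
Here $n$ is the expected number of events in the first $12h$ of the spectrum.
\end{enumerate}
By (i), no analysis can guarantee a discovery without a condition on the tail, such as Eq.~(\ref{gap}).
By (ii), any analysis that treats a response of width of order $h$ as unknown needs, in the worst case,
\begin{align}
\delta\lesssim(\bar m/h)^4,\qquad n\gtrsim(h/\bar m)^8 .
\end{align}
Equation (\ref{main}) attains both orders.

\section{Summary and Discussion}\label{s5}

We have shown that the degeneracy (\ref{bias}) between mass and broadening is lifted exactly by the fourth power of the mass.
Five currents measure the mass if the response has a gap.
Six currents give an upper limit for any nonnegative response.
The accuracies in Table \ref{table1} are milder than those of Ref.~\cite{MT} over the whole range allowed by oscillations.

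The method has costs.
Unlike Ref.~\cite{MT}, it needs thresholds that are sharp on the eV scale, although their shape may be unknown.
It also uses only the electrons near the endpoint.
Let $n_a$ be the number of electrons within $a$ of the endpoint during the whole run.
For the thresholds (\ref{cheb}) with $b=10a$ and negligible background, the 90\% sensitivity is (Appendix \ref{appE})
\begin{align}\label{sens}
\bar m\simeq4.2\,a\,n_a^{-1/8}\quad\text{(thresholds in turn)},\qquad
\bar m\simeq3.0\,a\,n_a^{-1/8}\quad\text{(all at once)}.
\end{align}
A fraction of about $2\times10^{-13}$ of tritium decays falls in the last eV \cite{Doe}.
One mole of decays, detected with full efficiency, therefore gives $0.17$ eV or $0.12$ eV.
The six-current test needs about five moles for $0.2$ eV.

These exposures are far beyond present spectrometers.
With the same exposure, the statistical error of Ref.~\cite{MT}, or of a fit with a perfectly known response, is much smaller.
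Statement (ii) shows that the slow power $n^{-1/8}$ is unavoidable when the response is unknown.
We claim no new experimental limit, and we have not treated the determination of $|V_{ud}|$ discussed in Ref.~\cite{MT}.

\appendix

\section{The Sum Rule}\label{appA}

Continue $(\epsilon^2-m^2)^{3/2}-\epsilon^3+\frac32m^2\epsilon$ from $\epsilon>m$ to the complex plane cut along $[-m,m]$.
It vanishes at infinity.
Its imaginary part just above the point $t$ of the cut is $-(m^2-t^2)^{3/2}$.
Cauchy's formula then gives, for $\epsilon\ge m$,
\begin{align}\label{stieltjes}
J_m(\epsilon)=\epsilon^3-\frac32m^2\epsilon+\frac1\pi\int_{-m}^m\frac{(m^2-t^2)^{3/2}}{\epsilon-t}\,dt .
\end{align}
The density $(m^2-t^2)^{3/2}/\pi$ is even, with weight $3m^4/8$ and second moment $m^6/16$.
Thus $\nu$, normalized to unit weight, has mean zero and variance at most $M^2/6$.

Under Eq.~(\ref{gap}), we may insert Eq.~(\ref{stieltjes}) into all five currents.
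We use
\begin{align}
[y_0,\dots,y_n]\frac1{y-c}=\frac{(-1)^n}{\prod_{j=0}^n(y_j-c)} .
\end{align}
For $n=4$ this proves Eq.~(\ref{sum}).
For $n=3$ and $n=2$ it gives
\begin{align}\label{AB}\begin{split}
A&=w-\iint\frac{\mu(dx)\,\nu(dt)}{\prod_{j\le3}(y_j-x-t)},\\
B&=w\,(y_0+y_1+y_2-3\bar x)+\iint\frac{\mu(dx)\,\nu(dt)}{\prod_{j\le2}(y_j-x-t)} .
\end{split}\end{align}
Both double integrals are nonnegative and $O(\bar m^4)$.
If $A>0$, it follows that $A\le w$ and $\hat x\le\bar x$, with differences of order $\bar m^4$.

All derivatives of $\phi$ are positive for $x<y_0$.
Jensen's inequality gives
\begin{align}
D\ge\tfrac38\bar m^4\,w\,\phi(\bar x)\ge\tfrac38\bar m^4A\,\phi(\hat x),
\end{align}
which is the first half of Eq.~(\ref{two}).
For the second half, expand $\phi(x+t)$ about $\bar x$.
The linear term averages to zero, and the remainder is at most $\frac12(x+t-\bar x)^2\phi''(x_++M)$.

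Finally, inside the window $I(y)$ is a cubic polynomial plus $\iint\mu(dx)\nu(dt)/(y-x-t)$.
This function has a unique analytic continuation to $y\to\infty$.
There the coefficient of $y^3$ is $w$, and that of $1/y$ is $\frac38\bar m^4w$.
Their ratio determines $\bar m$.

\section{The Best Thresholds}\label{appB}

Put $u=1/y$ and $\Delta u=1/a-1/b$.
Consider any combination $\sum_jg_jI(y_j)/y_j^3$.
It cancels the response for massless neutrinos only if $\sum_jg_ju_j^k=0$ for $k=0,1,2,3$.
Its leading signal is then $\frac38\bar m^4w\sum_jg_ju_j^4$, and its largest error is $\delta\,w\sum_j|g_j|$.

Let $T(u)=u^4+\cdots$ be the monic Chebyshev polynomial of the interval $[1/b,1/a]$.
Its maximum modulus is $\Delta u^4/128$.
Therefore
\begin{align}
\Bigl|\sum_jg_ju_j^4\Bigr|=\Bigl|\sum_jg_jT(u_j)\Bigr|\le\frac{\Delta u^4}{128}\sum_j|g_j| .
\end{align}
Equality holds at the extrema (\ref{cheb}) of $T$ with $g_j=(1,-2,2,-2,1)$, and these weights satisfy the four conditions.
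This proves Eq.~(\ref{delta}) and its optimality.
Errors in $A$ and $\hat x$ only change $\hat m^4$ by a relative amount $O(\delta)$.

With these weights,
\begin{align}\label{lin}
\hat m^4\simeq\frac{128}{3\,\Delta u^4}\sum_jg_j\frac{I(y_j)}{wy_j^3},\qquad
\frac{128}{3\,\Delta u^4}=65.0\,a^4\quad(b=10a).
\end{align}
The two factors of Section \ref{other} add $-\frac34\kappa y+\gamma\ln y$ and a constant to $I/(wy^3)$.
For $a=1$ eV we have $\sum_jg_jy_j=3.70$ eV and $\sum_jg_j\ln y_j=0.292$.
This gives Eq.~(\ref{shifts}).

Write $\epsilon_+=\max(\epsilon,0)$.
The function $[y_0,\dots,y_4](y-x)_+^3$ is a B-spline in $x$, and lies between $0$ and $1/(y_4-y_0)$ \cite{deBoor}.
A fraction $p$ in the window therefore adds at most $\frac83p\prod_jy_j/(y_4-y_0)\simeq27p\ \mathrm{eV}^4$ to $\hat m^4$.

\section{The Six-Current Inequality}\label{appC}

We set $h=1$, so that all masses are at most $1/5$.
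The background cancels in $X$, $Y$ and $Z$.
Let $K_X(x)$, $K_Y(x)$ and $K_Z(x)$ be the values of $X/54$, $Y/4$ and $Z$ for a unit line at $x$.
Since $\mu\ge0$, it is enough to prove that, for all real $x$,
\begin{align}\label{goal}
G(x)\equiv K_X(x)+\eta K_Y(x)\ge\frac5{288}\,\bar m^4K_Z(x),\qquad
\eta=\frac98\langle m^3\rangle .
\end{align}
We shall also find that $G\ge0$.

\subsection{A Single Mass}

For all real $\epsilon$, define $R(\epsilon)=J_m(\epsilon)-\epsilon^3+\frac32m^2\epsilon$.
For $\epsilon\le m$ it equals $\frac32m^2\epsilon-\epsilon^3$.
For $\epsilon\ge m$ it is nonnegative and decreasing, by Eq.~(\ref{stieltjes}).
Hence $R\ge-0.708m^3$ everywhere, and $0\le R\le0.708m^3$ for $\epsilon\ge0$.
Direct evaluation gives
\begin{align}
R(3m)\le0.128m^3,\qquad R(4m)\le0.095m^3,\qquad R(5m)\le0.076m^3 .
\end{align}

Let $K$ be either $K_X$ or $K_Y$.
Both are positive multiples of fourth divided differences, so we may replace $J_m$ by $R$ in them.
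Put $q=x-2$ and $\lambda=80/27$ for $K_X$.
Put $q=x-1$ and $\lambda=15/4$ for $K_Y$.

For $q\le-m$, the sum rule gives $K\ge0$.
For $q\le1$, the last three terms of $K$ have arguments of at least $1$.
Their sum is nonnegative, because $R$ decreases there and $135>30$, $20>10$.
Thus $K\ge R(-q)-\lambda R(1-q)$, and we obtain
\begin{align}
K\ge\begin{cases}
-0.076\lambda\,m^3, & -m\le q\le0,\\
-(0.708+0.095\lambda)\,m^3, & 0\le q\le m,\\
-(0.5+0.128\lambda)\,m^3, & m\le q\le2m,\\
(5-0.708\lambda)\,m^3\ge0, & 2m\le q\le1 .
\end{cases}
\end{align}
For $0.8\le q\le1$ we have $R(-q)\ge0.464$, so $K\ge0.44$.

For $q\ge1$ we use
\begin{align}\label{split}
J_m(\epsilon)=\epsilon_+^3-\tfrac32m^2\epsilon_++R(\epsilon)\,\theta(\epsilon).
\end{align}
Consider $K_X$ on $[3,6]$ and $K_Y$ on $[2,4]$.
The term $\epsilon_+^3$ contributes at least $1$, since its contributions are
\begin{align}\begin{split}
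1+3s+3s^2-(\lambda-1)s^3\ge1&\qquad(s=q-1\in[0,1]),\\
[(6+s)^3-30s^3]/54\ge4&\qquad(K_X,\ s=6-x\in[0,2]),\\
[(2+s)^3-10s^3]/4\ge2&\qquad(K_Y,\ s=4-x\in[0,1]).
\end{split}\end{align}
The function $\epsilon_+$ gives a piecewise linear contribution.
Its values at the knots are $1,-26/27,1/9$ for $K_X$ and $1,-7/4,1/2$ for $K_Y$, so it is at most $1$.
The moduli of the negative coefficients of $K$ add up to at most $25/4$.
Therefore, on these intervals,
\begin{align}
K\ge1-\frac32\cdot\frac1{25}-\frac{25}4\cdot\frac{0.708}{125}>0.904 .
\end{align}
To the right of these intervals only the last term of $K$ survives, and $K\ge0$.

Next, $K_Z=5K_A-\frac49K_B$, where $K_A=[2,3,4,6]J_m(y-x)$ and $K_B=[2,3,4]J_m(y-x)$.
For $x\le1.8$, Eq.~(\ref{AB}) gives $K_A\le1$ and $K_B\ge9-3x$.
Hence
\begin{align}\label{Z1}
K_Z\le1+\tfrac43x\qquad(x\le1.8).
\end{align}

For general $x$ we have $K_B\ge0$, because $J_m$ is convex.
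We bound $K_A$ with Eq.~(\ref{split}).
Its coefficients are $-\frac18,\frac13,-\frac14,\frac1{24}$.
The term $\epsilon_+^3$ contributes at most $1$, since its third derivative is at most $6$.
The function $\epsilon_+$ gives the knot values $0,-\frac18,\frac1{12},0$.
Thus $K_A\le1+\frac3{16}m^2+\frac38(0.708)m^3<1.01$, and
\begin{align}\label{Z2}
K_Z\le5.05\quad\text{for all }x,\qquad K_Z=0\quad\text{for }x\ge6 .
\end{align}

\subsection{The Sum over Masses}

We average these bounds with the weights $|U_{ei}|^2$.
We use $\bar m^4\le\langle m^3\rangle/5$, and the Cauchy--Schwarz inequality $\langle m^3\rangle^2\le\langle m^2\rangle\bar m^4\le\bar m^4/25$.

First, let $x\le1.8$.
The sum rule and Jensen's inequality give $K_X\ge30\bar m^4\phi(x)$, where $\phi$ belongs to the thresholds $2,3,4,6,12$.
By Eq.~(\ref{Z1}), it suffices to show that $\bar m^4H(x)+\eta K_Y\ge0$, with
\begin{align}
H(x)=30\,\phi(x)-\frac5{288}\Bigl(1+\frac43x\Bigr).
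\end{align}
The function $H$ is convex and $H(0)=H'(0)=0$.
So it is nonnegative, and it increases for $x\ge0$.
There are three cases:
\begin{align}
\begin{array}{lll}
x\le0.8: & H\ge0, & K_Y\ge0,\\
0.8\le x\le1: & H\ge H(0.8)>0.025,\quad & \eta K_Y\ge-\frac98(0.29)\langle m^3\rangle^2\ge-0.014\,\bar m^4,\\
1\le x\le1.8:\quad & H\ge H(1)>0.050, & \eta K_Y\ge-\frac98(1.07)\langle m^3\rangle^2\ge-0.049\,\bar m^4 .
\end{array}
\end{align}
In each case Eq.~(\ref{goal}) holds.
Also $G\ge0$, since $30\phi\ge H$ for $x\ge0$.

Second, let $1.8\le x\le6$.
By Eq.~(\ref{Z2}), the right side of Eq.~(\ref{goal}) is at most $0.018\langle m^3\rangle$.
The left side satisfies
\begin{align}
G\ge\begin{cases}
(-0.29+\frac98\cdot0.44)\langle m^3\rangle=0.205\langle m^3\rangle, & 1.8\le x\le2,\\
(-0.99+\frac98\cdot0.904)\langle m^3\rangle=0.027\langle m^3\rangle, & 2\le x\le3,\\
0.904, & 3\le x\le6 .
\end{cases}
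\end{align}

Last, for $x\ge6$ we have $K_Y=K_Z=0$ and $K_X\ge0$.
This completes the proof of Eq.~(\ref{main}).

\section{Indistinguishable Spectra}\label{appD}

Again we set $h=1$.
Write $G(x)=\sum_kd_kJ(k-x)$, with $k\in\{1,2,3,4,6,12\}$, and define
\begin{align}
\rho(x)=G(-x)=\sum_kd_kJ(x+k),\qquad
\rho_0(x)=\sum_kd_k(x+k)_+^3 .
\end{align}
Appendix \ref{appC} shows that $\rho\ge0$.
The function $\rho_0$ is a positive combination of two B-splines, so it is nonnegative and supported in $[-12,-1]$.
Convolution is commutative, and therefore
\begin{align}
\rho_0*J=\rho*J_0 .
\end{align}
The left side is a massive spectrum and the right side is a massless one.
This proves (i).

To prove (ii), we cut off the tail of $\rho$.
For $x\ge0$ the sum rule applies to both $K_X(-x)$ and $K_Y(-x)$.
It places $\rho(x)$ between two absolute positive constants times $\bar m^4(1+x)^{-5}$.
So each moment $\tau_k=\int_0^\infty x^k\rho\,dx$, for $k=0,1,2$, lies between two such constants times $\bar m^4$.

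Replace the part of $\rho$ on $x>0$ by two lines.
One has weight $\tau_1^2/\tau_2$ and lies at $x=\tau_2/\tau_1$.
The other has weight $\tau_0-\tau_1^2/\tau_2$ and lies at $x=0$.
The second weight is nonnegative by the Cauchy--Schwarz inequality.
The new response $\tilde\rho$ is supported in an interval of length at most $C$, and the three moments are unchanged.

Let $f$ and $\tilde f$ be the differential spectra of $\rho_0*J=\rho*J_0$ and of $\tilde\rho*J_0$.
They agree for $y\le0$.
For $y>0$, the equality of the moments gives
\begin{align}
|f(y)-\tilde f(y)|=3\left|\int_{x\ge0}(\rho-\tilde\rho)(dx)\,(x-y)_+^2\right|\le3\tau_2 .
\end{align}
Both $\rho$ and $\tilde\rho$ exceed $0.9$ on $[-6,-3]$.
Hence, for $y\ge0$, both differential spectra exceed $8(y+3)^2$ and both currents exceed $2.7(y+3)^3$.
The currents differ by at most $3\tau_2y$, which is a fraction of at most $C\bar m^4$.

For Poisson data with intensities $rf$ and $r\tilde f$, the Kullback--Leibler divergence is
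\begin{align}
r\int\Bigl(f\ln\frac f{\tilde f}-f+\tilde f\Bigr)dy\le r\int\frac{(f-\tilde f)^2}{\tilde f}\,dy\le Cr\,\bar m^8 .
\end{align}
The expected number $n$ of events with $y\le0$ is at least $72r$.
This proves (ii).
By Pinsker's inequality \cite{Tsybakov}, the two error probabilities of any test between the models add up to at least $1-(Cn\bar m^8/2)^{1/2}$.
A common background or a finite window can only reduce the divergence.

\section{Statistical Error}\label{appE}

We use Eq.~(\ref{lin}) with $b=10a$ and a massless spectrum.

Suppose first that the thresholds are measured in turn, with time fractions $t_j$.
The relative error of $I(y_j)$ is $(a/y_j)^{3/2}(n_at_j)^{-1/2}$.
The best choice is $t_j\propto|g_j|y_j^{-3/2}$, and the standard deviation of $\hat m^4$ is
\begin{align}
\frac{65.0\,a^4}{\sqrt{n_a}}\sum_j|g_j|\Bigl(\frac a{y_j}\Bigr)^{3/2}\simeq\frac{240\,a^4}{\sqrt{n_a}} .
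\end{align}

Suppose next that all thresholds are read at once.
The four bins between them are independent.
They contain $(0.528,\ 4.48,\ 74.3,\ 920)\,n_a$ events.
In the sum of Eq.~(\ref{lin}), their events have the weights $(-1,\ 0.309,\ -0.0239,\ 0.001)/n_a$.
The standard deviation is then $65\,a^4/\sqrt{n_a}$.
Setting $\bar m^4$ equal to $1.28$ standard deviations gives Eq.~(\ref{sens}).

For $X$, let $n_h$ be the number of events within $h$ of the endpoint.
The bin weights are $(-54,\ 106,\ -29,\ 1)$, and the bins contain $(19,\ 37,\ 152,\ 1512)\,n_h$ events.
The standard deviation is $775\sqrt{n_h}$, and the $Y$ term changes it by about 1\%.
The right side of Eq.~(\ref{main}) is $\frac{15}{16}(\bar m/h)^4n_h$.
It exceeds $1.28$ standard deviations when $n_h\gtrsim1.1\times10^6(h/\bar m)^8$.

\end{document}
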